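# The Entropy of String Webs in N=4 Super-Yang-Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the protected number of 1/4 BPS states grows with the charge in four-dimensional $N=4$ super-Yang-Mills theory with gauge group $SU(N)$, $N\geq3$. Using the string web description and the wall-crossing formula, we show that the twisted index of charge $n\gamma$ grows as $e^{nS+o(n)}$ with $0<S<\infty$. This holds at generic planar vacua throughout the interior of the region where the charges can be balanced by strings under tension. It establishes, for the index, the extensive entropy conjectured by Kol. At weak coupling we find that a state built from $r$ fundamental monopoles has entropy $(2r-N)\log(1/g_s)+O(r)$.

## 1 Introduction

The BPS spectrum of $N=4$ super-Yang-Mills theory has two very different parts. The 1/2 BPS states are fixed by S-duality, which gives one multiplet for each root and each pair of relatively prime integers [1]. The 1/4 BPS states are not dual to anything perturbative, and their number depends on the vacuum.

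D3-branes give a geometric picture of these states. Bergman identified a family of them in the $SU(3)$ theory with three-pronged strings, found their curves of marginal stability, and raised the problem of counting them for general charges [2]. The picture was extended to string webs for $SU(N)$ in [3], and classical solutions were constructed in [4]. Kol then conjectured that large webs carry a macroscopic entropy which is extensive in the charges, $S(\lambda\gamma)=\lambda S(\gamma)$ [5]. His evidence came from five-dimensional theories and from an analogy with black holes.

The exact counts obtained since then do not reach this regime. Stern and Yi counted bound states of distinct monopoles and found a power law in the electric charges [6]. The sixth helicity trace is known [7], but it sees only three-pronged strings and grows polynomially. Sen introduced a twisted index that sees all planar webs, and showed that wall crossing determines it recursively [8]. This index has recently been related to quantum toroidal algebras [9] and to graviton amplitudes [10]. To our knowledge its behavior at large charges has not been determined. Exponential growth is known in pure $N=2$ $SU(3)$ theory [11] and for Kronecker quivers [12]. For the latter, Okada has found the behavior at a large number of arrows [13] and has proved that the growth rate exists [14].

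We will show that the twisted index has a finite, positive and extensive entropy, for every $N\geq 3$ and every coupling. We will also compute this entropy to leading order at weak coupling, with an error that is uniform in the charges. Our physical inputs are those of [8], and are listed in section 2.2. The rest of the argument is mathematical.

The paper is organized as follows. In section 2 we describe the webs and the index, and state the results. In section 3 we derive a positivity property of the index and a finite formula for it. In section 4 we use the formula to bound the index from above, and positivity to bound it from below and prove extensivity. Section 5 contains a summary and some open problems.

## 2 BPS States and String Webs

### 2.1 Charges and D3-branes

Place $N\geq3$ D3-branes at distinct points $y_i+\tau x_i$ of a complex plane, where $\tau=i/g_s+\chi/2\pi$. Let $q_i$ and $p_i$ be the magnetic and electric charges on the $i$'th brane. We take each of $x,y,q,p$ to have zero sum. The vacuum $a=(x,y)$ and the charge $\gamma=(q,p)$ then lie in the same vector space $V$, of dimension $2N-2$. We write $a_i=(x_i,y_i)$ and $\gamma_i=(q_i,p_i)$. The Dirac pairing and, up to a positive factor, the central charge are

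$$\langle\gamma,\gamma'\rangle=q\cdot p'-p\cdot q',\qquad Z_\gamma=\sum_i(y_i+\bar\tau x_i)(p_i+\tau q_i).\tag{2.1}$$

Note that ${\rm Im}\,Z_\gamma={\rm Im}\,\tau\,\langle\gamma,a\rangle$. We call $\gamma$ *aligned* at $a$ if $\langle\gamma,a\rangle=0$, and denote the hyperplane of such $a$ by $\gamma^\perp$. When counting states of charge $\gamma$ we rotate the plane so that $Z_\gamma>0$. A point of $\gamma^\perp$ is *generic* if the only integral charges aligned there are proportional to $\gamma$.

In a BPS web a $(p,q)$ string runs along $p+q\tau$ [15], which is the direction $(q,p)$ in the $(x,y)$ plane. A web is therefore a network of cables under tension, held in equilibrium by forces $\gamma_i$ applied at the points $a_i$.

Let $\alpha_{ij}=\epsilon_j-\epsilon_i$ be the roots, and write $\alpha\otimes(m,e)=(m\alpha,e\alpha)$. A cable along the side $ij$ is balanced by the load

$$f_{ij}(a)=\alpha_{ij}\otimes(a_j-a_i).\tag{2.2}$$

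The *tension cone* $\mathcal C(a)$ is the set of non-negative combinations of the $f_{ij}(a)$.

The charge of any web lies in $\mathcal C(a)$ [16]. Indeed, suppose a junction is tied to its neighbors by cables with tension per unit length $\lambda_k$. Replacing these by cables between the neighbors, with tension per unit length $\lambda_k\lambda_l/\sum_m\lambda_m$, removes the junction and changes no force.

We need three elementary facts.

* Suppose no three branes are collinear. Then $\langle f_{ij},f_{kl}\rangle\neq0$ whenever the two sides share exactly one brane.
* Under the same assumption, $\langle f_{ij}(a),v\rangle=(a_j-a_i)\wedge(v_j-v_i)$ vanishes for all $i,j$ only if $v\propto a$. Hence the $f_{ij}(a)$ span all the real charges aligned at $a$.
* If an integral charge $\beta\otimes w$ lies in $\mathcal C(a)$ at a generic point, then $\beta$ is proportional to a root. To see this write $\gamma=\beta\otimes w=\sum\lambda_{ij}f_{ij}$. Then $0=\sum_i(w\wedge\gamma_i)(w\wedge a_i)=\sum\lambda_{ij}[w\wedge(a_j-a_i)]^2$. So each side that occurs is parallel to $w$, and the corresponding $\alpha_{ij}\otimes w$ is aligned.

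When the $x_i$ are distinct we label the branes so that $x_1<\dots<x_N$, and put $\alpha_l=\alpha_{l,l+1}$. A charge in $\mathcal C(a)$ then has

$$q=\sum_l n_l\alpha_l,\qquad n_l\geq0,\qquad r=\sum_l n_l .\tag{2.3}$$

Here $r$ is the number of fundamental monopoles. We denote the slope of the side $ij$ by $\theta_{ij}=(y_j-y_i)/(x_j-x_i)$.

### 2.2 The index

A planar vacuum preserves an $SU(2)$ that commutes with the $N=2$ subalgebra whose central charge is (2.1). Let $I_3$ be its Cartan generator. The twisted index of [8] is

$$\Omega(\gamma;a)=-\tfrac12\,{\rm Tr}_\gamma\left[(-1)^{2J_3}(2J_3)^2z^{2I_3}\right],\qquad |z|=1 .\tag{2.4}$$

It is a Laurent polynomial in $z$. We assume the following standard properties.

1. $\Omega$ obeys the Kontsevich–Soibelman wall-crossing formula [17], with $z$ as a flavor fugacity.
2. For a root $\alpha$ and a primitive vector $w$, $\Omega(\alpha\otimes w)=z+z^{-1}-2$, and $\Omega(n\alpha\otimes w)=0$ for $n>1$.
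3. $\Omega(\gamma;a)=0$ if there is no web of charge $\gamma$. We use only that it vanishes for $\gamma\notin\mathcal C(a)$.

It is convenient to use the rational index, with the sign removed:

$$\omega(\gamma;a)=(-1)^{q\cdot p+1}\sum_{m|\gamma}\frac1{m^2}\,\Omega(\gamma/m;a)\Big|_{z\to z^m}.\tag{2.5}$$

By property 2,

$$\omega(n\alpha\otimes w)=\frac{|1-z^n|^2}{n^2}.\tag{2.6}$$

The sign in (2.5) is a quadratic refinement of the pairing, so the wall-crossing algebra becomes $[E_\gamma,E_\delta]=\langle\gamma,\delta\rangle E_{\gamma+\delta}$. Attach the element $\exp(\omega(\delta;a)E_\delta)$ to each generic point $a$ of each hyperplane $\delta^\perp$. Property 1 says that the ordered product of these elements around a small loop in $V$ is trivial, away from coincident branes.

In particular, a two-body bound state of $\delta$ and $\delta'$ contributes $|\langle\delta,\delta'\rangle|\,\omega(\delta)\omega(\delta')$. It exists on the side of the wall where

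$$\langle\delta,\delta'\rangle\langle\delta,a\rangle>0.\tag{2.7}$$

### 2.3 The growth of the index

Define

$$d(\gamma;a)=\max_{|z|=1}|\Omega(\gamma;a)|,\qquad \bar d(\gamma;a)=\max_{|z|=1}|\omega(\gamma;a)|.\tag{2.8}$$

These agree for primitive $\gamma$. The number of BPS states is at least $d$.

Let $\mathcal U$ be the set of real pairs $(\gamma,a)$ such that $\gamma$ is in the relative interior of $\mathcal C(a)$, the $x_i$ are distinct, no three branes are collinear, and $a$ is not proportional to $\gamma$. It is open in the quadric $\langle\gamma,a\rangle=0$. For $N=3$ the first condition says that the three prongs meet inside the triangle of D3-branes, as in [2]. The last condition only excludes a junction at the centroid.

**Theorem 1.** *Let $\gamma$ be an integral charge and $a$ a generic point with $(\gamma,a)\in\mathcal U$. Then*

$$S(\gamma;a)=\lim_{n\to\infty}\frac1n\log d(n\gamma;a)\tag{2.9}$$

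*exists, and $0<S(\gamma;a)<\infty$.*

It follows that $S(n\gamma;a)=nS(\gamma;a)$, which is Kol's conjecture for the index.

To describe weak coupling, let $D_R(q,p)=(q,Rp)$, and similarly $D_R(x,y)=(x,Ry)$. Holding the physical shape of a web fixed as $g_s\to0$ amounts, after an overall rescaling of $a$, to applying $D_R$ with $R=1/g_s$.

**Theorem 2.** *For each compact set $K\subset\mathcal U$ there are positive constants $c,C,r_0$ with the following property. Let $R\geq1$, let $\gamma$ be an integral charge with $r\geq r_0$, and let $a$ be generic with $(D_R^{-1}\gamma/r,\,D_R^{-1}a)\in K$. Then*

$$\max\left(e^{cr},\;e^{-Cr}R^{2r-N}\right)\;\leq\;\bar d(\gamma;a)\;\leq\;e^{Cr}R^{2r-N}.\tag{2.10}$$

Below, $c$ and $C$ denote positive constants whose values may change from line to line.

## 3 Wall Crossing

### 3.1 Positivity

Fix a charge $\gamma$ that is not a multiple of a 1/2 BPS charge, and a generic point $a$. Consider the line $a-t\gamma$ for $t\geq0$. Each brane moves inward along its prong, and $Z_\gamma$ decreases linearly. This is the attractor flow [18].

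The aligned charges have rank at most two at every point of the line. Otherwise there would be aligned charges $\delta,\delta'$ that are independent modulo $\gamma$, and a non-trivial integer combination of them would have zero pairing with $\gamma$. That combination would be aligned already at $a$. For the same reason the line never meets coincident branes, and the pairing is non-degenerate wherever the rank is two. We call such a point a *joint*.

At a joint $a^*$, let $\omega^{\rm in}(\delta)$ and $\omega^{\rm out}(\delta)$ be the values of $\omega(\delta)$ at generic points $a^*-\epsilon\delta$ and $a^*+\epsilon\delta$, with $\epsilon>0$ small.

**Lemma 1.** *Suppose the incoming indices of $\gamma$ and of its possible constituents are non-negative. Then*

$$\omega^{\rm out}(\gamma)\geq\omega^{\rm in}(\gamma)+\sum_{\{\delta,\delta'\}:\ \delta+\delta'=\gamma}|\langle\delta,\delta'\rangle|\,\omega^{\rm in}(\delta)\,\omega^{\rm in}(\delta').\tag{3.1}$$

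*If $\delta,\eta,\eta'$ are aligned and pairwise non-proportional, then for $\gamma=\eta+k\delta$ and $\gamma=\eta'+\eta+k\delta$ respectively,*

$$\omega^{\rm out}(\gamma)\geq\omega^{\rm in}(\eta)\,\frac{\big(|\langle\eta,\delta\rangle|\,\omega^{\rm in}(\delta)\big)^k}{k!},\tag{3.2}$$

$$\omega^{\rm out}(\gamma)\geq|\langle\eta',\gamma\rangle|\,\omega^{\rm in}(\eta')\,\omega^{\rm in}(\eta)\,\frac{\big(|\langle\eta,\delta\rangle|\,\omega^{\rm in}(\delta)\big)^k}{k!}.\tag{3.3}$$

*Proof.* We use the perturbation method of Gross, Pandharipande and Siebert [19]. In the plane through $a^*$ spanned by the aligned charges, the wall of $\delta$ is a line in the direction $\delta$. Replace each incoming line by many displaced parallel copies, weighted by commuting variables of square zero. This does not change the ordered product around a large loop.

Each collision is now a two-body collision. By (2.7) it emits a ray in the direction $\delta+\delta'$, with the positive factor $|\langle\delta,\delta'\rangle|$. So $\omega^{\rm out}$ is a polynomial in the $\omega^{\rm in}$ with non-negative coefficients. Each coefficient is a sum over collision histories of labelled lines, divided by $k!$ for each charge that is repeated $k$ times. It may be computed with any generic displacements.

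The terms of degree one and two give (3.1). A line of charge $\eta$ that crosses $k$ lines of charge $\delta$ gives (3.2), which is the halo term of [20]. Placing the line of $\eta'$ across the resulting ray gives (3.3). ∎

**Lemma 2.** *At every generic point $\omega(\gamma;a)\geq0$. For $\gamma$ as above, $\omega(\gamma;a)$ is the sum of the non-negative jumps at the joints of its flow line.*

*Proof.* Define, with ${\rm sgn}\,0=0$,

$$\nu(\delta;a)=\sum_{i<j}\big[{\rm sgn}(x_i-x_j)(q_i-q_j)+{\rm sgn}(y_i-y_j)(p_i-p_j)\big].$$

This is linear in $\delta=(q,p)$ and takes integer values on integral charges. It is positive on each $f_{ij}(a')$ for $a'$ near $a$. Hence, near $a$, only finitely many charges with bounded $\nu$ can have a non-zero index. Each term of $\nu(\delta;a-t\delta)$ is non-increasing in $t$.

We use induction on $\nu(\gamma;a)$. Multiples of 1/2 BPS charges are covered by (2.6). Otherwise follow the flow until $Z_\gamma<0$, where $\omega=0$ by property 3. The index changes at finitely many joints on the way. Every proper constituent at such a joint has smaller $\nu$, so its incoming index is non-negative. Now apply (3.1) at each joint, working outward. ∎

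Thus each of (3.2) and (3.3), at any joint of the flow line, is a lower bound for $\omega(\gamma;a)$. So is the two-body term of (3.1), summed over all the joints.

### 3.2 A sum over trees

We now solve the wall-crossing formula, starting as in [8] from collinear branes. Let $a=(x,y)$ be generic for $\gamma$, and consider the slice $(x,\,ty+sx)$ with $0\leq t\leq1$ and $s\in\mathbb R$. Since $\omega(\gamma;\cdot)$ is constant near $a$, we may take this slice in general position.

A charge $\delta=(q,p)$ is aligned along the line

$$s_\delta(t)=\frac{p\cdot x-t\,q\cdot y}{q\cdot x}.\tag{3.4}$$

Think of it as a particle of mass $q\cdot x>0$, with $t$ as time. The line of a sum of charges is the line of their center of mass. By (2.3) all speeds are at most $\sigma=\max(1,|\theta_{ij}|)$. The charge $\gamma$ reaches $s=0$ at $t=1$.

A ray that reaches down to $t=0$ has its charge in $\mathcal C(x,sx)$, so $p=sq$. By the third fact of section 2.1, the charge is of the form $\alpha\otimes(m,e)$. Here $\alpha$ is a positive root, $m\geq1$, and $s=e/m$. These initial rays carry the indices (2.6), and they determine all the others.

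The result is a spanning tree formula of the type found in [21, 22]:

$$\omega(\gamma;a)=\sum_{k\geq1}\frac1{k!}\sum_{\delta_1+\dots+\delta_k=\gamma}F(\delta_1,\dots,\delta_k)\prod_i\omega(\delta_i),\tag{3.5}$$

$$F=\sum_T\prod_{(ij)\in T}\frac{\langle\delta_i,\delta_j\rangle}{2}\Big[{\rm sgn}\big(s_J(1)-s_I(1)\big)-{\rm sgn}\big(s_j(0)-s_i(0)\big)\Big].\tag{3.6}$$

The $\delta_i=\beta_i\otimes(m_i,e_i)$ are initial charges, and $T$ runs over trees with vertices $1,\dots,k$. Cutting the edge $(ij)$ leaves two parts $I\ni i$ and $J\ni j$, whose centers of mass are $s_I$ and $s_J$. Ties are broken by a small generic shift of the initial positions.

To prove this, split the initial rays into displaced copies as in Lemma 1. This gives (3.5), where $F(t)$ is the weight at time $t$ of the ray made of $k$ labelled particles. For $k=1$ the weight is one. For $k>1$ it vanishes at $t=0$. By (2.7) and (3.4), it jumps by $\langle\delta_I,\delta_J\rangle F_IF_J$ when $s_J-s_I$ increases through zero, for any partition into two sets $I,J$. These rules determine $F$.

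Now consider (3.6) with the time $1$ replaced by $t$. At such a crossing, only the trees with a single edge between $I$ and $J$ change. Since $s_I=s_J$ at that moment, the remaining factors are those of a tree on $I$ and a tree on $J$. Summing over the connecting edge gives the required jump.

It remains to check that (3.6) vanishes at $t=0$. Let $\mu_l$ be the masses and $\bar s$ the center of mass. Summation by parts on $T$ gives

$$\sum_{(ij)\in T}(s_j-s_i)\sum_{l\in J}\mu_l(s_l-\bar s)=\sum_l\mu_l(s_l-\bar s)^2>0.$$

The inner sum has the sign of $s_J-s_I$. So the two signs in (3.6) agree on at least one edge, and each tree contributes zero. This proves the formula.

Since $F\neq0$ requires a collision history that ends at $s=0$, the bound on the speeds gives

$$|e_i|\leq\sigma m_i.\tag{3.7}$$

The sum (3.5) is therefore finite.

As an example take $q=\alpha_{ij}$ and $p=\sum_{l=i}^{j-1}u_l\alpha_l$. For $i<l<j$ call $u_l-u_{l-1}$ the *kink* at $l$, and $\theta_{lj}-\theta_{il}$ the *bend* at $l$. We call the charge a *block* if each kink is non-zero and has the sign of its bend, and the sum of the absolute kinks is smaller than every absolute bend.

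For a block, the only decomposition in (3.5) is into the charges $\alpha_l\otimes(1,u_l)$, and the only tree that contributes is the chain. Therefore

$$\omega=|1-z|^{2(j-i)}\prod_{i<l<j}|u_l-u_{l-1}|.\tag{3.8}$$

At $z=-1$, after multiplying by the four states of the universal $N=2$ multiplet, this is the degeneracy found by Stern and Yi [6].

## 4 Entropy of 1/4 BPS States

### 4.1 The upper bound

We bound (3.5) by counting all trees, as Weist did for Kronecker quivers [12]. By (2.6) and (3.7),

$$\omega(\delta_i)\leq4,\qquad|\langle\delta_i,\delta_j\rangle|\leq4\sigma m_im_j .$$

The weighted form of Cayley's formula is $\sum_T\prod_{(ij)\in T}m_im_j=(\sum m_i)^{k-2}\prod m_i$. Since $\sum m_i\leq r$, it gives

$$|F|\leq(4\sigma)^{k-1}r^k\prod_i m_i.$$

Fix the $\beta_i$ and $m_i$, and let $D$ be the rank of the set of $\beta_i$. The total electric charge determines $D$ of the $e_i$ in terms of the others. So there are at most $(3\sigma)^{k-D}\prod m_i$ choices of the $e_i$.

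We have $r^k/k!\leq e^r$ and $\prod m_i^2\leq4^r$, and there are at most $C^r$ sequences $(\beta_i,m_i)$. It follows that

$$\omega(\gamma;a)\leq e^{Cr}\max\sigma^{2k-1-D}.\tag{4.1}$$

In the interior of the cone all $n_l$ are positive. Any $D$ independent roots among the $\beta_i$ must then together involve every simple root, so their heights add up to at least $N-1$. This implies $r-k\geq N-1-D$, and so

$$2k-1-D\leq2r-2N+1+D\leq2r-N.$$

In Theorem 2 we have $\sigma\leq CR$, so (4.1) is the upper bound in (2.10).

### 4.2 Exponential growth

For the lower bounds we fix $z=e^{2\pi i\phi}$ with $\phi$ a quadratic irrational. Such $z$ are dense on the circle and satisfy $|1-z^n|\geq c/n$. Hence (2.6) is at least $c/n^4$. By compactness it is enough to work near a single point $(\gamma_0,a_0)\in\mathcal U$, normalized so that $r(\gamma_0)=1$.

**Lemma 3.** *There is a sequence of sides $f_1,\dots,f_L$, starting with $f_{1N}$ and containing every side, and there are numbers $\lambda_b>0$, such that*

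$$\gamma_0=\sum_b\lambda_bf_b(a_0),\qquad G_b\equiv\Big\langle f_b,\sum_{b'<b}\lambda_{b'}f_{b'}\Big\rangle\neq0\quad(b\geq2).\tag{4.2}$$

*Proof.* Choose a closed tour through all the sides, starting at $f_{1N}$, in which consecutive sides share exactly one brane. Go around it twice. Then continue in the same manner to a side $f_L$ with $\langle f_L,\gamma_0\rangle\neq0$, which exists because $a_0$ is not proportional to $\gamma_0$.

The positive solutions of the first equation in (4.2) form a non-empty convex set. It suffices to show that no $G_b$ vanishes identically on this set.

If $b$ is in the first tour, then $f_{b-1}$ occurs again after position $b$. Moving weight between the two occurrences changes $G_b$ at the rate $\langle f_b,f_{b-1}\rangle\neq0$. For later $b<L$, write $G_b=\langle f_b,\gamma_0-\sum_{b'>b}\lambda_{b'}f_{b'}\rangle$ and move weight between $f_{b+1}$ and its occurrence in the first tour. Finally, $G_L=\langle f_L,\gamma_0\rangle\neq0$. ∎

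**Lemma 4.** *There is a neighborhood of $(\gamma_0,a_0)$, independent of $z$, such that $\omega(\gamma;a)\geq r^{-C}$ whenever $r$ is large, $(\gamma/r,a)$ lies in the neighborhood, and $a$ is generic.*

*Proof.* Take $a^{(1)}$ near $a_0$, $\lambda'$ near $\lambda$, and small times $t_b\geq0$. Define successively

$$\delta_b=\lambda'_bf_b(a^{(b)}),\qquad\gamma^{(b)}=\delta_1+\dots+\delta_b,\qquad a^{(b+1)}=a^{(b)}+t_b\gamma^{(b)}.$$

Then $\gamma^{(b)}$ is aligned at both $a^{(b)}$ and $a^{(b+1)}$.

When all $t_b$ vanish, the map $(\lambda',a^{(1)})\mapsto(\gamma^{(L)},a^{(L+1)})$ is a submersion onto the quadric, because the sides span the aligned charges. By the implicit function theorem we can therefore take all $t_b>0$ and still have $(\gamma^{(L)},a^{(L+1)})=(\gamma_0,a_0)$. For small $t_b$ the pairings $\langle\delta_b,\gamma^{(b)}\rangle$, $b\geq 2$, remain non-zero.

Now read the construction backward. For $b=L,\dots,2$, the flow of $\gamma^{(b)}$ crosses $\delta_b^\perp$ transversally after a positive time, and there $\gamma^{(b)}$ splits into $\delta_b$ and $\gamma^{(b-1)}$. This remains true if each $\delta_b$ is perturbed within its plane $\alpha\otimes\mathbb R^2$, and the starting point is perturbed within $(\sum\delta_b)^\perp$.

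If $\gamma$ is integral, $r$ is large and $\gamma/r$ is near $\gamma_0$, we can write $\gamma$ as a sum of integral charges close to the $r\delta_b$. To do so, round each $r\delta_b$ and absorb the remainder into the simple roots, all of which occur. Apply (3.1) at each of the $L-1$ splittings. The pairings are non-zero integers, and each of the $L$ final charges has index at least $cr^{-4}$. ∎

We now obtain exponential growth by removing a halo. Choose a side with $\langle f_{ij}(a_0),\gamma_0\rangle\neq0$. This side rotates along the flow, so after an arbitrarily short time it is parallel to a primitive integral vector $w$. Fix such a time and put $\delta=\alpha_{ij}\otimes w$.

For $(\gamma/r,a)$ close to $(\gamma_0,a_0)$, the flow of $\gamma$ crosses $\delta^\perp$ inside the neighborhood of Lemma 4, and $|\langle\gamma,\delta\rangle|\geq cr$. Let $k=\lfloor\epsilon r\rfloor$. For small $\epsilon$, Lemma 4 applies to $\gamma-k\delta$. Using (3.2) and $k!\leq k^k$,

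$$\omega(\gamma;a)\geq r^{-C}\left(\frac{c\,|1-z|^2}{\epsilon}\right)^{k}.\tag{4.3}$$

Choosing $\epsilon$ small gives $\omega\geq e^{cr}$ for large $r$.

For any fixed $R_0$, the sets $D_RK$ with $1\leq R\leq R_0$ lie in one compact subset of $\mathcal U$. So (4.3) proves both lower bounds in (2.10) for $R\leq R_0$. Large $R$ is treated in section 4.4.

### 4.3 Extensivity

Let $\gamma$ and $a$ be as in Theorem 1. We may take $\gamma$ primitive. Put $W_n=\bar d(n\gamma;a)$. By the bounds already proved for $R=1$,

$$S=\limsup_{n\to\infty}\frac1n\log W_n$$

is finite and positive. We must show that the lower limit is the same.

States of parallel charge have zero pairing and do not bind to one another. We therefore bind many copies of $m\gamma$ to two auxiliary states, which carry a small fraction of the total charge.

Since $a$ and $\gamma$ are linearly independent, there are $v,v'\in V$ with

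$$\langle v,a\rangle=\langle v',\gamma\rangle=0,\qquad\langle v,\gamma\rangle=\langle v',a\rangle=1 .$$

The vector $v_t=\rho(v+tv')$ is aligned at $a-t\gamma$, and $\langle v_t,\gamma\rangle=\rho$. Fix $\rho>0$ so small that, for all small $t$, the pairs $(\gamma/2\pm v_t,\,a-t\gamma)$ lie after normalization in the neighborhood that Lemma 4 provides around $(\gamma/r,a)$.

Now fix $m$ and $0<\epsilon<1$. Choose $z$ as in section 4.2, with $\omega(m\gamma;a)\geq W_m/2$. Because $a$ is generic, we can choose $t>0$ so small that $\omega(m\gamma)$ is constant on the segment from $a$ to $a-2t\gamma$.

For large $n$ put

$$k=\lfloor(1-\epsilon)n/m\rfloor,\qquad\ell=n-km\geq\epsilon n .$$

Let $\eta$ be an integral charge closest to $\ell(\gamma/2+v_t)$, and let $\eta'=\ell\gamma-\eta$. Then

$$n\gamma=\eta'+\eta+k\,(m\gamma).$$

All three constituents are aligned at a point $a-t_n\gamma$, where $t_n\to t$ as $n\to\infty$. There $\eta$ and $\eta'$ have indices at least $n^{-C}$, by Lemma 4. Moreover $\langle\eta',n\gamma\rangle\neq0$, and $|\langle\eta,m\gamma\rangle|\geq\rho\epsilon k/2$. Inequality (3.3) gives

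$$W_n\geq n^{-2C}\left(\frac{\rho\,\epsilon\,W_m}{4}\right)^k,$$

and therefore

$$\liminf_{n\to\infty}\frac1n\log W_n\geq\frac{1-\epsilon}{m}\log\frac{\rho\,\epsilon\,W_m}{4}.\tag{4.4}$$

The constant $\rho$ does not depend on $m$ or $\epsilon$. Let $m\to\infty$ along a sequence that attains the upper limit, and then let $\epsilon\to0$. This shows that $n^{-1}\log W_n\to S$.

Finally we return to the integer index by Möbius inversion of (2.5). This gives

$$|d(n\gamma;a)-W_n|\leq\sum_{m|n,\ m\geq2}W_{n/m}\leq e^{nS/2+o(n)}.$$

Since $S>0$ the difference is negligible, and Theorem 1 follows.

### 4.4 Weak coupling

It remains to prove the lower bound for large $R$. We undo the stretching by writing $\omega_R(\delta;a)=\omega(D_R\delta;D_Ra)$. Charges now lie in the lattice $\Lambda_R$, with integral magnetic part and electric part in $\mathbb Z/R$. The flow is unchanged, and every pairing in Lemma 1 is multiplied by $R$. We first treat bounded $r$, and then reduce the general case to this one.

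Consider an aligned pair $(\delta,a)$. Suppose $\delta$ has integral $n_l\geq0$, and real electric charge in the span of the $h$ simple roots for which $n_l>0$. Call the pair *good* if

$$\omega_R(\delta';a')\geq c\,R^{2r(\delta)-h-1}\tag{4.5}$$

for all large $R$. Here $\delta'$ is any nearby element of $\Lambda_R$ with the same magnetic charge and with electric charge in the same span, and $a'\in\delta'^\perp$ is any nearby generic point. By (3.8), aligned blocks are good.

**Lemma 5.** *Suppose $(\delta,a)$ and $(\eta,a)$ are good, $h(\delta)=N-1$, and $\langle\delta,\eta\rangle\neq0$. Then $(\delta+\eta,a)$ is good.*

*Proof.* Let $(\gamma',a')$ be near $(\delta+\eta,a)$, and let $\eta'$ be near $\eta$. The flow of $\gamma'$ meets $\eta'^\perp$ at the time $\langle\eta',a'\rangle/\langle\eta',\gamma'\rangle$. This time vanishes at the unperturbed data. Since $x\cdot\alpha_l\neq0$, a small change of the electric charge of $\eta'$ makes it small and positive.

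By continuity the time is small and positive for all $\eta'$ in a fixed box of dimension $h(\eta)$, provided $(\gamma',a')$ is close enough to $(\delta+\eta,a)$. The box contains at least $cR^{h(\eta)}$ points of $\Lambda_R$. Summing their two-body terms,

$$\omega_R(\gamma';a')\geq c\,R^{h(\eta)}\cdot R\cdot R^{2r(\delta)-N}\cdot R^{2r(\eta)-h(\eta)-1}=c\,R^{2r(\gamma')-N}.\qquad∎$$

**Lemma 6.** *There are a compact neighborhood $\mathcal W\subset\mathcal U$ of $(\gamma_0,a_0)$ and a number $r_1$ such that $(\gamma,a)$ is good whenever $\gamma$ has integral magnetic charge, $r\geq r_1$, and $(\gamma/r,a)\in\mathcal W$.*

*Proof.* Rescale the $f_b$ of Lemma 3 so that their magnetic charges are roots. Replace each by a nearby aligned block $B_b$. This is done by introducing small kinks of the correct signs, and then shifting all the $u_l$ equally to restore alignment. After a small change of the $\lambda_b$, (4.2) holds with $B_b$ in place of $f_b$.

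Now let $(\gamma/r,a)$ be close to $(\gamma_0,a_0)$, with $r$ large. Choose positive integers $k_b$, with $k_b/r$ close to $\lambda_b$, such that $\sum k_bB_b$ has the magnetic charge of $\gamma$. This is possible because all simple roots occur. Shift the $u_l$ again so that each $B_b$ is aligned at $a$.

The difference $\gamma-\sum k_bB_b$ is electric, aligned, and small compared to $r$. The block $B_1$ has magnetic charge $\alpha_{1N}$, so we can absorb $1/k_1$ of this difference into $B_1$, and it remains a block. We then have $\gamma=\sum k_bB_b$ exactly.

Start with one copy of $B_1$. Add the copies of $B_2$ one at a time, then the remaining copies of $B_1$, and then the copies of $B_3,\dots,B_L$ in order. By (4.2), each added block has non-zero pairing with the sum before it. Lemma 5 applies at every step. ∎

The constant in (4.5) may depend on $r$. To control it we halve the charge repeatedly.

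Let $\gamma\in\Lambda_R$, with $(\gamma/r,a)\in\mathcal W$ and $r$ large. The linear functions $\langle\,\cdot\,,a\rangle$ and $\langle\,\cdot\,,\gamma/r\rangle$ are independent, uniformly on $\mathcal W$, and both vanish on $\gamma$. Choose $v\in V$ with

$$\langle v,a\rangle=r^{1/4},\qquad\langle v,\gamma/r\rangle=r^{1/2},\qquad|v|\leq Cr^{1/2}.$$

A ball of suitable fixed radius about $\gamma/2+v$ contains at least $R^{N-1}$ points $\gamma'\in\Lambda_R$. For each of them, $\gamma'$ and $\gamma''=\gamma-\gamma'$ become aligned on the flow line, at a point $a^*$ within $O(r^{-1/4})$ of $a$. Their pairing is at least $R$. Hence (3.1) gives

$$\omega_R(\gamma;a)\geq R^{N}\min_{\gamma'}\ \omega_R^{\rm in}(\gamma')\,\omega_R^{\rm in}(\gamma'').\tag{4.6}$$

Both $r'$ and $r''$ lie between $r/3$ and $2r/3$. The normalized pairs $(\gamma'/r',a^*)$ and $(\gamma''/r'',a^*)$ lie within $O(r^{-1/4})$ of $(\gamma/r,a)$.

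Choose a large $r_0\geq r_1$, and iterate (4.6) until every piece has between $r_0$ and $3r_0$ monopoles. Along any branch the displacements are bounded by a geometric series, with sum $O(r_0^{-1/4})$. If we start in a smaller neighborhood of $(\gamma_0,a_0)$, all the pieces therefore stay in $\mathcal W$.

The final pieces range over a compact set of good pairs, so (4.5) holds for them with a single constant $c\leq1$ and a single threshold $R_0$. The powers of $R$ combine exactly, since

$$N+(2r'-N)+(2r''-N)=2r-N.$$

There are at most $r/r_0$ final pieces, so for $R\geq R_0$,

$$\omega_R(\gamma;a)\geq c^{\,r/r_0}R^{2r-N}.\tag{4.7}$$

After increasing $R_0$ if necessary, the right-hand side also exceeds $e^{r}$ for $r\geq N$. Together with sections 4.1 and 4.2, this proves Theorem 2.

## 5 Summary and Outlook

We have shown that large string webs on $N\geq3$ D3-branes have a finite and positive entropy, which is extensive in the charges. This applies in particular to the multiples of the three-pronged string of [2], at generic points of the region bounded by its curves of marginal stability. Since the index is a lower bound on the degeneracy, the actual number of 1/4 BPS states grows at least exponentially.

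For a web of fixed shape with $r$ large and $g_s\leq1$, Theorem 2 gives

$$\log\bar d=(2r-N)\log\frac1{g_s}+O(r),\qquad S=2r\log\frac1{g_s}+O(r).\tag{5.1}$$

For $r=N-1$ the power $2r-N$ is the one found for distinct monopoles in [6].

Equation (5.1) also answers, for the index, a question left open in [5]. An entropy proportional to the square root of the number of faces of the web was considered there, with the constant undetermined. For $SU(3)$ the number of faces is of order $r^2/g_s$, so its square root is of order $r/\sqrt{g_s}$. The ratio of the entropy to this quantity tends to zero at weak coupling, so no such constant exists.

Our upper bound concerns the index. To extend it to the full degeneracy one would have to exclude large cancellations between bosons and fermions at fixed $I_3$. We have also not computed the $O(r)$ term in (5.1), which contains the dependence on the shape of the web. It would be interesting to find this term, and to understand how it behaves across the dense set of walls inside the tension cone. The quantum toroidal structure found in [9] may be useful for this purpose.
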